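# Optimal recovery of analytic ridge functions on the ball: query complexity and the noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform recovery of $f(x)=\varphi(\langle a,x\rangle)$ on the Euclidean unit ball of $\mathbb R^n$ from values with bounded errors, when $\varphi$ is analytic near $[-1,1]$. We show that the number of values needed for accuracy $\omega$ has exact order $n+\log(1/\omega)$. This order is attained by a deterministic non-adaptive algorithm, and randomized adaptive algorithms cannot do better. We also determine the largest admissible noise, including the leading constant in its exponent. For fixed accuracy it is a power of $n$. These results improve both bounds in the theorem of Malykhin, Ryutin and Zaitseva. We also give a fully explicit deterministic algorithm, answering their question whether randomness can be removed.

## 1. Introduction

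Fix $\sigma\in(0,1]$ and let $\Omega=\{z:|\operatorname{Re}z|<1+\sigma,\ |\operatorname{Im}z|<\sigma\}$. Let $H$ be the set of holomorphic functions on $\Omega$ that are bounded by $1$ and real on the real axis. For $n\ge2$ let
$$\mathcal R_n=\{f(x)=\varphi(\langle a,x\rangle),\ x\in B_2^n:\ \varphi\in H,\ |a|=1\}.$$
An algorithm queries at most $N$ points of $B_2^n$. It receives the values of $f$ with arbitrary errors of size at most $\varepsilon$, and must output $\tilde f$ with $\|f-\tilde f\|_\infty\le\omega$. Profiles bounded by $Q$ reduce to this case on dividing $\omega$ and $\varepsilon$ by $Q$.

We write $L=\log(1/\omega)$. Constants $c,C$ are absolute, and $c_\sigma,C_\sigma$ depend only on $\sigma$.

### Previous results

To my knowledge, the best result for this class is due to Malykhin, Ryutin and Zaitseva [1]. They give a randomized adaptive algorithm that succeeds with probability $1-\delta$ when
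$$N=C_\sigma(L+\log n)^2\,(n+\log(1/\delta)),\qquad \varepsilon=\exp\bigl(-C_\sigma(L+\log n)\log n\bigr).\tag{1}$$
They ask whether randomness can be removed. They also point to profiles that are flat near $0$ as the reason for the small noise, but prove no lower bound.

For profiles of finite smoothness the problem suffers from the curse of dimensionality [2]. Efficient algorithms for such profiles [2–5] need a nondegeneracy assumption, such as a lower bound on $|\varphi'(0)|$, which fails on $\mathcal R_n$. Chen and Meka [6] obtain sample bounds nearly linear in $n$ in a different setting, with polynomial profiles of fixed degree and Gaussian inputs.

### New results

Let $\chi$ be the conformal map of $\Omega$ onto the unit disc with $\chi(0)=0$ and $\chi'(0)>0$. By symmetry it is odd, and it is real and increasing on the real axis. Put
$$\rho=\chi(1)\in(0,1).$$

**Theorem 1 (upper bound).** Let $k\ge1$ be an integer, $\lambda\ge1$, and $N\ge C(n+k)$. There are a random set of at most $N$ points of $B_2^n$, independent of $f$, and a deterministic decoder with the following properties.

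(a) For each $f\in\mathcal R_n$, with probability at least $1-e^{-cN}$, for all $\varepsilon\ge 0$ and all errors bounded by $\varepsilon$,
$$\|f-\tilde f\|_\infty\le(1+n^{-k/2})\,\rho^{k+1}+(C_\sigma\lambda\sqrt n)^k\,\varepsilon.\tag{2}$$

(b) If also $N\ge Cn\log(2k)/\log(2\lambda)$, then with probability at least $1-e^{-cN}$ this holds for all $f\in\mathcal R_n$ simultaneously. Fixing such a set gives a deterministic non-adaptive algorithm.

The output is a ridge function. The decoder runs $O_\sigma(k\log(\lambda n))$ rounds. Each round solves two symmetric eigenvalue problems, one linear program and one least squares problem, all of dimension $O(N)$.

In particular, part (a) with $\lambda=1$ replaces (1) by
$$N=C_\sigma\bigl(n+L+\log(1/\delta)\bigr),\qquad\varepsilon=\exp(-C_\sigma L\log n),$$
and it uses no adaptivity.

Call an algorithm *successful* if, for every $f\in\mathcal R_n$ and all admissible errors, it achieves accuracy $\omega$ with probability at least $2/3$.

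**Theorem 2 (lower bounds).** Consider any successful algorithm, possibly adaptive and randomized.

(a) If $\omega\le1/10$, then $N\ge\max(n/4,\,L/14)$, even when $\varepsilon=0$.

(b) If $\omega<\rho^k$ for an integer $k\ge1$, then $\varepsilon<\left(\dfrac{2\log(8N)}{\sigma^2n}\right)^{k/2}$.

(c) If $\omega<\rho^k$ and the algorithm is deterministic, then $\varepsilon<\left(\dfrac{50\log(2+2N/n)}{\sigma^2n}\right)^{k/2}$.

Let $\varepsilon^*$ be the supremum of the noise levels for which a successful algorithm with $N$ queries exists in a given model.

**Corollary.**

1. For $\omega\le1/10$, a deterministic non-adaptive algorithm succeeds with $N\le C_\sigma(n+L)$ and $\varepsilon=\exp(-C_\sigma L\log n)$. The order $n+L$ is optimal among all algorithms.
2. Let $n,L\to\infty$, $N/(n+L)\to\infty$ and $\log N=n^{o(1)}$. With or without adaptivity, and with or without randomness,
$$\log\frac1{\varepsilon^*}=(1+o(1))\,\frac{\log(1/\omega)\,\log n}{2\log(1/\rho)}.$$
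If $L=n^{o(1)}$, the condition $N/(n+L)\to\infty$ can be weakened to $N\ge C_\sigma n$.
3. Fix $k\ge1$, $\omega\in(\rho^{k+1},\rho^k)$ and $K\ge C\log(2k)$. Let $N=\lceil Kn\rceil$ and $n\to\infty$. Then $\varepsilon^*\asymp n^{-k/2}$ for deterministic algorithms. Randomization and polynomially many queries gain at most a factor $O((\log n)^{k/2})$.

For example, accuracy $n^{-\varkappa}$ needs $O(n)$ values, in place of the $O(n\log^2n)$ of [1]. For fixed accuracy the noise may be polynomially small, in place of $\exp(-C\log^2n)$.

The point set in Theorem 1(b) is obtained probabilistically. The next algorithm involves no random choice at any stage.

**Theorem 3 (explicit algorithm).** For $\omega\le1/10$, an explicit deterministic adaptive algorithm succeeds with
$$N\le C_\sigma\bigl(n+\min(nL,\sqrt n\,L^2)\bigr),\qquad\varepsilon=\exp(-C_\sigma L\log n).$$
For fixed $\sigma$, its number of arithmetic operations is polynomial in $n$ and $L$.

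This also improves both bounds in (1), and $N$ has optimal order when $L\le n^{1/4}$. I do not obtain an explicit construction with $O(n+L)$ points for all $L$.

## 2. Univariate tools

The Schwarz lemma and Cauchy's estimates give, for $t\in[-1,1]$ and $\varphi\in H$,
$$|\chi(t)|\le|t|/\sigma,\qquad|\varphi^{(l)}(t)|\le l!\,\sigma^{-l}.$$
Also $|z|<3$ on $\Omega$. All polynomials below are real. We write $\|S\|$ for the sum of the absolute values of the coefficients of $S$, and $\|S\|_2$ for their Euclidean norm.

Let $D=2k$ and $0<r\le\sigma/2$. For $\varphi\in H$ put
$$P(u)=\sum_{l=1}^D\frac{\varphi^{(l)}(0)}{l!}(ru)^l.$$
Summing geometric series gives
$$\|P\|\le1,\qquad|\varphi(ru)-\varphi(0)-P(u)|\le(r|u|/\sigma)^D\quad\text{if } r|u|\le\sigma/2.\tag{3}$$

We extrapolate by Babenko's method [7], transplanted to $\Omega$. For $\psi$ holomorphic near $0$, write $\psi(\chi^{-1}(\zeta))=\sum_l g_l\zeta^l$ and define
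$$T\psi=\sum_{l=0}^k\bigl(1-\rho^{2(k+1-l)}\bigr)g_l\,\chi^l.$$
The operator $T$ is linear and depends only on the Taylor coefficients of $\psi$ up to order $k$. Moreover $T1=1-\rho^{2k+2}$.

**Lemma 1.** (i) If $\varphi\in H$, then $|\varphi-T\varphi|\le\rho^{k+1}$ on $[-1,1]$.

(ii) For a polynomial $S$ and $0<r\le1$, the function $T[S(\cdot/r)]$ is bounded by $(6/r)^k\|S\|$ on $\Omega$. Its Lipschitz constant on $[-1,1]$ is at most $\sigma^{-1}(6/r)^k\|S\|$.

*Proof.* (i) Let $g=\varphi\circ\chi^{-1}$. At $\zeta=\rho e^{i\alpha}$, the function $(\varphi-T\varphi)\circ\chi^{-1}$ equals
$$\rho^{k+1}\sum_{l\ge0}g_l\,\rho^{|l-k-1|}e^{il\alpha}.$$
Up to a unimodular factor, the sum is the Poisson integral of $e^{-i(k+1)\theta}g(e^{i\theta})$. Its modulus is therefore at most $1$. Apply the maximum principle and use $\chi([-1,1])=[-\rho,\rho]$.

(ii) For $l\le k$, the Taylor coefficients of $(\chi^{-1})^l$ are bounded by $3^k$. Hence $|T[z^l]|\le(k+1)3^k\le6^k$. For $l>k$ we have $T[z^l]=0$. Now use linearity and Cauchy's estimate. ∎

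We need two classical inequalities for a polynomial $S$ of degree at most $D$; see [8]. Bernstein's growth inequality bounds $|S|$ on the unit disc by $(1+\sqrt2)^D\max_{[-1,1]}|S|$. Consequently
$$\|S\|\le5^D\max_{[-1,1]}|S|.\tag{4}$$
The Remez inequality states that $\max_I|S|\le(4|I|/|E|)^D\sup_E|S|$ for a subset $E$ of positive measure of an interval $I$.

**Lemma 2.** Let $R\ge1$, $0<p\le1$ and $\deg S\le D$. The set
$$E=\{t\in[-R,R]:|S(t)|<(p/(40R))^D\|S\|\}$$
is a union of at most $D$ intervals of total length at most $p$.

*Proof.* If $S$ is constant, $E$ is empty. Otherwise each component of a sublevel set of $S^2$ on $\mathbb R$ contains a local minimum of $S^2$, and there are at most $D$ of these. If $|E|>0$, then (4) and the Remez inequality give $\|S\|\le(p/|E|)^D\|S\|$. ∎

## 3. Proof of Theorem 1

We sample triples of nearby points. Each triple gives an approximate linear equation for $a$, whatever the profile is. A step small enough to make the finite-difference bias negligible would amplify the noise too much. We therefore use a larger step and remove the bias iteratively.

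### 3.1 The design

Let $\gamma=10^{-3}$. Fix an absolute constant $\beta\in(0,10^{-3})$ so small that
$$5\sqrt\beta+\sqrt{16\beta\log(e/(8\beta))+2\beta}\le\gamma.\tag{5}$$
Set $m=\lfloor(N-1)/3\rfloor$, $D=2k$, and
$$R=\frac3{\sqrt\beta},\qquad p=\Bigl(\frac\beta6\Bigr)^2\lambda^{-1/44},\qquad\Lambda=\Bigl(\frac{40R}p\Bigr)^D,\qquad\eta=\frac p{RD}.$$
These choices imply
$$3R\le1/p,\qquad6000D(4R)^D\le\Lambda,\qquad1/\eta\le\Lambda.\tag{6}$$

Let $X_j,V_j,W_j$, $1\le j\le m$, be independent standard Gaussian vectors in $\mathbb R^n$. Write
$$u_j(b)=\langle b,X_j\rangle,\qquad z_j(b)=(\langle b,V_j\rangle,\langle b,W_j\rangle)\in\mathbb R^2.$$
Consider the following properties. In the last one, $a$ is a unit vector.

- **(G1)** $\sum_j\bigl(u_j(b)^2+|z_j(b)|^2\bigr)\le9m|b|^2$ for all $b$.
- **(G2)** $\sum_{j\in I}|z_j(b)|^2\le\gamma^2m|b|^2$ for all $b$ and all $I$ with $|I|\le8\beta m$.
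- **(G3)** $\sum_j\min\{1,|\det(z_j(b),z_j(b'))|\}\ge m/2$ for all orthonormal $b,b'$.
- **(G4$_a$)** For every unit $b$ with $|b-a|\le\eta$ and every $S$ of degree at most $D$, we have $|S(u_j(b))|\ge\|S\|/\Lambda$ for all but at most $3\beta m$ indices $j$.

Call $j$ *regular for $b$* if $u_j(b)^2+|z_j(b)|^2\le R^2|b|^2$. Call $j$ *admissible* if $|X_j|,|V_j|,|W_j|\le R\sqrt n$. Under (G1), at most $\beta m$ indices are irregular for any given $b$. Summing (G1) over an orthonormal basis shows that at most $\beta m$ indices are inadmissible.

**Lemma 3.** If $m\ge C(n+D)$, then for each unit $a$, properties (G1)–(G3) and (G4$_a$) hold with probability at least $1-e^{-cm}$. If also $m\ge Cn\log D/\log(1/p)$, they hold with this probability for all unit $a$ simultaneously.

*Proof.* We may assume $n\le\beta m$. An $l\times n$ standard Gaussian matrix has norm at most $\sqrt l+\sqrt n+t$, except with probability $e^{-t^2/2}$ [9]. Taking $l=3m$ and $t=\sqrt m/2$ gives (G1).

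For (G2) there are at most $\exp(8\beta m\log(e/(8\beta)))$ sets $I$. Apply the same bound with $l=2|I|$ and $t^2=m(16\beta\log(e/(8\beta))+2\beta)$. By (5), property (G2) fails with probability at most $e^{-\beta m}$.

For fixed orthonormal $b,b'$, the determinants in (G3) are independent with characteristic function $(1+t^2)^{-1}$. Their absolute values are thus standard exponential variables, and each summand has mean $1-1/e>0.63$. By Hoeffding's inequality the average is at least $0.55$, except with probability $e^{-cm}$. Under (G1) and by Cauchy–Schwarz, moving each of the two unit vectors by at most $1/400$ changes the average by at most $18/400$. A union bound over a net of $C^n$ orthonormal pairs proves (G3).

For (G4$_a$), divide $\mathbb R$ into half-open cells of length $p/D$. At most $4RD/p$ cells meet $[-R-1,R+1]$. There are at most $(3R/p)^{5D}\le p^{-10D}$ unions of $5D$ such cells, and each union has Gaussian measure at most $2p$. A given union contains more than $\beta m$ of the numbers $u_j(a)$ with probability at most $(2ep/\beta)^{\beta m}\le p^{\beta m/2}$. So, except with probability $p^{\beta m/2-10D}$, no union does.

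Assume this event and (G1), and take $b,S$ as in (G4$_a$). Let $E$ be the set in Lemma 2. Its $p/D$-neighbourhood is covered by $D$ intervals of total length at most $3p$, and hence by $5D$ cells. Suppose $j$ is regular for $b$ and for $a-b$, and $|S(u_j(b))|<\|S\|/\Lambda$. Then $u_j(b)\in E$ and $|u_j(a-b)|\le p/D$, so $u_j(a)$ lies in these cells. This leaves at most $3\beta m$ exceptions in total, which proves (G4$_a$).

For the uniform statement, apply this to an $\eta$-net of the sphere of size at most $(3/\eta)^n\le D^np^{-2n}$. The failure probability is at most $D^np^{\beta m/2-10D-2n}\le p^{\beta m/4}$. The conclusion of (G4) then holds for every unit $b$. ∎

Since $\log(1/p)\ge\frac1{44}\log(2\lambda)$, the hypotheses of Theorem 1 imply those of Lemma 3. It remains to prove (2) for $f=\varphi(\langle a,\cdot\rangle)$ under (G1)–(G3) and (G4$_a$). The rest of the argument is deterministic.

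### 3.2 Recovering a direction from data with unknown scales

The next procedure combines a spectral start, as in phase retrieval, with $\ell_1$ decoding in the spirit of [10].

**Procedure DIR.** Given $d_1,\dots,d_m\in\mathbb R^2$, put $\nu_j=d_j/|d_j|$, or any unit vector if $d_j=0$. Define linear forms $\ell_j(b)=\det(\nu_j,z_j(b))$.

1. Find a unit vector $b_0$ minimizing $\sum_j\ell_j(b)^2$.
2. Find $b_1$ minimizing $\sum_j|\ell_j(b)|$ subject to $\langle b,b_0\rangle=1$.
3. Return $b_1/|b_1|$.

**Lemma 4.** Let $J$ omit at most $8\beta m$ indices. Suppose that for each $j\in J$ there is $\alpha_j\ne0$ with $|d_j/\alpha_j-z_j(a)|\le\xi$. Then the output of DIR is within $2000\xi$ of $a$ or of $-a$.

*Proof.* The claim is trivial if $\xi>\gamma$, so let $\xi\le\gamma$. For $j\in J$ we have $|\ell_j(a)|\le\xi$.

Let $b\perp a$ be a unit vector. Expanding the determinant in the basis $\nu_j,\nu_j^\perp$ gives, for $j\in J$,
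$$|\det(z_j(a),z_j(b))|\le|z_j(a)|\,|\ell_j(b)|+\xi|z_j(b)|.$$
By (G1), at most $m/16$ indices have $|z_j(a)|>12$. Also $|J^c|\le m/16$. Summing over the remaining indices and using (G3) and (G1), we obtain
$$\tfrac38m\le12\sum_J|\ell_j(b)|+3\xi m.$$
Thus $\sum_J|\ell_j(b)|\ge m/48$. For any vector $v$, with component $v^\perp$ orthogonal to $a$, it follows that
$$\sum_J|\ell_j(v)|\ge m\bigl(|v^\perp|/48-\gamma|v|\bigr).\tag{7}$$

By (G2), $\sum_j\ell_j(a)^2\le2\gamma^2m$. Hence $\sum_j|\ell_j(b_0)|\le2\gamma m$, and (7) gives $|b_0^\perp|\le0.15$. Replacing $a$ by $-a$ if necessary, we have $t:=\langle a,b_0\rangle\ge1/2$.

The vector $a/t$ is feasible in step 2. Put $v=b_1-a/t$. Since $v\perp b_0$,
$$|\langle v,a\rangle|\le|v|\,|a-tb_0|=|v|\,|b_0^\perp|\le0.15|v|,$$
so $|v^\perp|\ge|v|/2$. Minimality of $b_1$, the triangle inequality and (G2) give
$$\sum_J|\ell_j(v)|\le2\sum_J|\ell_j(a/t)|+\sum_{J^c}|\ell_j(v)|\le4\xi m+\gamma m|v|.$$
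Together with (7), this yields $(1/96-2\gamma)|v|\le4\xi$, so $|v|\le500\xi$. Finally, $\bigl|b_1/|b_1|-a\bigr|\le2|v|/|a/t|\le1000\xi$. ∎

### 3.3 The queries and the decoder

Set
$$h=\frac1{2\Lambda^5},\qquad A=\frac6\sigma\Bigl(\frac{40R}p\Bigr)^{22},\qquad r=\frac{\sigma^2\rho^2}{4R^2A\sqrt n}.$$
Query $f$ at $0$ and call the answer $y_0$. For each admissible $j$, query
$$rX_j,\qquad r(X_j+hV_j),\qquad r(X_j+hW_j).$$
These points lie in the ball because $2Rr\sqrt n\le\sigma/2$. Let $y_j,y_j',y_j''$ be the three answers minus $y_0$. For inadmissible $j$, set all three to zero.

Let $P$ be as in (3), and put
$$M=\|P\|\le1,\qquad\tau=2\varepsilon+(2Rr/\sigma)^D.$$
By (3), if $rx$ is a query point and $|\langle a,x\rangle|\le2R$, then
$$|(\text{answer at }rx)-y_0-P(\langle a,x\rangle)|\le\tau.\tag{8}$$

Let $\mathcal P$ be the space of polynomials of degree at most $D$ that vanish at $0$. For $S\in\mathcal P$ define the finite-difference bias
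$$\Gamma_S(u,v)=\frac{S(u+hv)-S(u)}h-vS'(u).$$
The decoder keeps a unit vector $b$ and a polynomial $S\in\mathcal P$, starting from $b=e_1$ and $S=0$. One round replaces $(b,S)$ by $(b^+,S^+)$ as follows.

**Direction step.** Let $b^+$ be the output of DIR on
$$d_j=\Bigl(\frac{y_j'-y_j}h-\Gamma_S(u_j(b),\langle b,V_j\rangle),\ \ \frac{y_j''-y_j}h-\Gamma_S(u_j(b),\langle b,W_j\rangle)\Bigr).$$

**Profile step.** Let $Y$ be the least number such that at least $(1-2\beta)m$ admissible indices have $|y_j|\le Y$. Let $I$ be the set of admissible indices that have $|y_j|\le Y$ and are regular for $b^+$. By computing a smallest eigenvalue, test whether
$$\Bigl(\frac1m\sum_{j\in I}U(u_j(b^+))^2\Bigr)^{1/2}\ge\frac{\|U\|_2}{2\Lambda}\qquad\text{for all }U\in\mathcal P.\tag{9}$$
If so, let $S^+\in\mathcal P$ minimize $\sum_{j\in I}(y_j-S^+(u_j(b^+)))^2$. Otherwise set $S^+=0$.

After $\lceil D\log_2(1/r)\rceil$ rounds, output
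$$\tilde f(x)=T[y_0+S(\cdot/r)](\langle b,x\rangle).$$

### 3.4 Convergence

The function $f$ has the two representations $(a,\varphi)$ and $(-a,\varphi(-\,\cdot))$. Both satisfy (8) and (G4), with the same $M$. Let $\Delta$ be the minimum, over these two representations, of
$$\|S-P\|+M|b-a|.$$
Define $\Delta^+$ in the same way for $(b^+,S^+)$.

**Lemma 5.** $\Delta^+\le\Delta/2+2\Lambda^{10}\tau$.

*Proof.* *Direction step.* Use the representation that attains $\Delta$. For $U\in\mathcal P$, the polynomial $\Gamma_U(u,v)$ has degree at most $D$, and the absolute values of its coefficients sum to at most $h2^D\|U\|$. On $[-R,R]^2$ we therefore have
$$|\Gamma_U|\le h(2R)^D\|U\|,\qquad|\partial_u\Gamma_U|,\ |\partial_v\Gamma_U|\le h(4R)^D\|U\|/R.$$

Let $J$ consist of the admissible indices that are regular for $a$, $b$ and $a-b$ and satisfy $|P'(u_j(a))|\ge M/\Lambda$. Since $\|P'\|\ge M$, property (G4$_a$) gives $|J^c|\le7\beta m$. For $j\in J$,
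$$|\Gamma_P(u_j(a),\langle a,V_j\rangle)-\Gamma_S(u_j(b),\langle b,V_j\rangle)|\le2h(4R)^DM|a-b|+h(2R)^D\|P-S\|.$$
The right side is at most $2h(4R)^D\Delta$, and the same bound holds with $W_j$. By (8),
$$|d_j-P'(u_j(a))z_j(a)|\le3(4R)^D(\tau/h+h\Delta).$$
If $M>0$, apply Lemma 4 with $\alpha_j=P'(u_j(a))$ and use (6). After switching the representation if necessary, we get
$$M|b^+-a|\le\Lambda^2(\tau/h+h\Delta).\tag{10}$$
This is trivial if $M=0$. Keep this representation for the rest of the proof.

*Profile step.* At least $(1-2\beta)m$ indices are admissible and regular for $a$. So (8) gives $Y\le R^DM+\tau$. Also $|I|\ge(1-3\beta)m$. We claim that for $j\in I$,
$$|y_j-P(u_j(b^+))|\le\tau+(4R)^DM\,|u_j(a-b^+)|.\tag{11}$$
If $|u_j(a)|\le2R$, this follows from (8) and the mean value theorem. Otherwise $|u_j(a-b^+)|\ge R$, while the left side is at most $Y+R^DM\le\tau+2R^DM$. So (11) holds in both cases.

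Suppose that test (9) is passed. The vector of values of $S^+-P$ at the nodes $u_j(b^+)$, $j\in I$, is an orthogonal projection of the vector of residuals in (11). By (9), (11), (G1) and (6),
$$\|S^+-P\|\le2\sqrt D\,\Lambda\bigl(\tau+3(4R)^DM|a-b^+|\bigr)\le\Lambda^2\bigl(\tau+M|a-b^+|\bigr).\tag{12}$$

If $|a-b^+|\le\eta$, the test is passed. Indeed, for each $U$, property (G4$_a$) provides at least $(1-6\beta)m\ge m/4$ indices in $I$ with $|U(u_j(b^+))|\ge\|U\|/\Lambda$. Thus if the test fails, then $|a-b^+|>\eta\ge1/\Lambda$, and
$$\|S^+-P\|=M\le\Lambda M|a-b^+|.$$
So the final bound in (12) holds in all cases.

Combining it with (10) gives
$$\Delta^+\le\Lambda^2\tau+(\Lambda^2+1)\Lambda^2(\tau/h+h\Delta)\le\Lambda^5(\tau/h+h\Delta)=2\Lambda^{10}\tau+\Delta/2.\qquad∎$$

Initially $\Delta\le3$. Since $\tau\ge r^D$, after the last round we have
$$\Delta\le3r^D+4\Lambda^{10}\tau\le\Lambda^{11}\tau.$$
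Use the representation that attains this $\Delta$, and note that $T\varphi=T[\varphi(0)+P(\cdot/r)]$. Lemma 1 gives
$$\|f-\tilde f\|_\infty\le\rho^{k+1}+\varepsilon+\sigma^{-1}(6/r)^k\Delta\le\rho^{k+1}+\varepsilon+(A/r)^k\tau.$$
By the choice of $r$,
$$(A/r)^k(2Rr/\sigma)^{2k}=\rho^{2k}n^{-k/2}\le\rho^{k+1}n^{-k/2}.$$
The terms containing $\varepsilon$ sum to at most $(3A/r)^k\varepsilon$. Finally,
$$3A/r=12R^2A^2\sqrt n/(\sigma\rho)^2=C_\sigma\lambda\sqrt n.$$
This proves (2), and with it Theorem 1. ∎

## 4. Proofs of Theorem 2 and the Corollary

The profiles used here are polynomials and $\pm\chi^k$. By Schwarz reflection, $\chi$ extends analytically across $\partial\Omega$. The bounds therefore also hold if analyticity on the closed rectangle is required.

**Part (a).** Let $w\mapsto f_w$ be a linear map on $\mathbb R^d$ with $f_w\in\mathcal R_n$ for $|w|=1$, and with $\|f_w\|_\infty\ge\kappa|w|$ for all $w$. We claim that success with $N\le d/4$ forces $\omega\ge\kappa/3$.

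Take $w$ uniform on the sphere and fix the random seed of the algorithm. Each exact query is a linear functional of $w$. By Gram–Schmidt, and by revealing extra information if necessary, we may assume that exactly $N$ orthonormal functionals are used. Let $\Pi$ be the orthogonal projection onto their span.

By induction on the number of queries, conditionally on the answers, the unobserved component of $w$ is uniform on a sphere in the orthogonal complement. Hence the answers are distributed as $N$ coordinates of $w$, and $\mathbb E|\Pi w|^2=N/d\le1/4$. Moreover, $w'=2\Pi w-w$ is uniform on the sphere and gives the same answers as $w$.

By Markov's inequality, $|\Pi w|^2\le8/9$ with probability at least $23/32$. In that case $|w-w'|\ge2/3$. If $\omega<\kappa/3$, the algorithm then fails on at least one of $f_w,f_{w'}$. Its average failure probability is thus at least $23/64>1/3$. This proves the claim.

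First take $d=n$ and $f_w(x)=\langle w,x\rangle/3$, so that $\kappa=1/3$. Since $\omega<1/9$, we get $N>n/4$. Next take $d=4N$ and
$$f_w(x)=d^{-1/2}\sum_{l=0}^{d-1}w_l(x_1/3)^l.$$
By (4) we may take $\kappa=d^{-1/2}15^{-d}$. Hence $\omega\ge\kappa/3\ge30^{-4N}$, and $N\ge L/14$.

**Part (b).** Consider $f=\pm\chi(\langle a,\cdot\rangle)^k$. These two functions are at distance $2\rho^k>2\omega$, and they satisfy
$$|f(x)|\le(|\langle a,x\rangle|/\sigma)^k.$$
Let the oracle answer $0$ whenever $|f(x)|\le\varepsilon$, and answer exactly otherwise. Fix the seed, and let $x_1,\dots,x_N$ be the queries made when all answers are $0$.

Put $t=\sqrt{2\log(8N)/n}$ and take $a$ uniform on the sphere. The spherical cap bound $\mathbb P(|\langle a,x_j\rangle|>t)\le2e^{-nt^2/2}$ shows that $\max_j|\langle a,x_j\rangle|\le t$ with probability at least $3/4$. If $\varepsilon\ge(t/\sigma)^k$, all answers are then zero for both signs. With a random sign, the algorithm fails with probability at least $3/8>1/3$.

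**Part (c).** We improve the choice of $a$ by the standard argument of Gluskin [11]. Let $g$ be a standard Gaussian vector and let $s^2=2\log(2+2N/n)$. By Šidák's lemma [12], the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus
$$\mathbb P\bigl(\max_j|\langle g,x_j\rangle|\le s\bigr)\ge(1-e^{-s^2/2})^N\ge e^{-n}.$$
Bounding the density by its maximum gives $\mathbb P(|g|\le\sqrt n/5)\le(e/25)^{n/2}<e^{-n}$. So some unit vector $a=g/|g|$ has $\max_j|\langle a,x_j\rangle|\le5s/\sqrt n$. If $\varepsilon\ge(5s/(\sigma\sqrt n))^k$, the algorithm fails for one of the two signs. ∎

**Proof of the Corollary.** For parts 1 and 2, let $k\ge1$ be least with $3\rho^{k+1}\le\omega$. Then $k=L/\log(1/\rho)+O_\sigma(1)$. By (2), the noise level
$$\varepsilon=\rho^{k+1}(C_\sigma\lambda\sqrt n)^{-k}$$
is admissible. We will use the elementary inequality $n\log(2k)/\log(2n)\le n+k$.

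For part 1, take $\lambda=n$ in Theorem 1(b), and use Theorem 2(a).

For part 2, take $\lambda=n^\vartheta$ with $\vartheta=((n+L)/N)^{1/2}\to0$. Then $n\log(2k)/\log(2\lambda)\le(n+k)/\vartheta=o(N)$. If $L=n^{o(1)}$, take $\lambda=k$ instead. In both cases Theorem 1(b) applies with $\lambda=n^{o(1)}$, and gives the upper bound for $\log(1/\varepsilon^*)$. The matching lower bound is Theorem 2(b), applied with the largest $k$ such that $\rho^k>\omega$.

For part 3, note that $\omega-(1+n^{-k/2})\rho^{k+1}$ tends to a positive limit. Apply Theorem 1(b) with $\lambda=1$, and then Theorem 2(b) and (c). ∎

## 5. Proof of Theorem 3

Let $k$ be least with $6\rho^k\le\omega$, and put $D=2k=O_\sigma(L)$.

### 5.1 An explicit test set

Let $n'$ be the power of $2$ with $n\le n'<2n$. In $\mathbb R^{n'}$ take the standard basis and the orthonormal Walsh–Hadamard basis. Let $v_1,\dots,v_{2n'}$ be the projections of these vectors to $\mathbb R^n$.

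Put $q=\lfloor D^2/\sqrt n\rfloor+1$ if $D\le\sqrt n$, and $q=2D$ otherwise. Define
$$t_{jl}=\frac{j+2n'l}{2n'q},\qquad\mathcal X=\{v_j,\ t_{jl}v_j:\ 1\le j\le2n',\ 0\le l<q\}\subset B_2^n.$$
Then $|\mathcal X|\le C(n+\min(nD,\sqrt nD^2))$.

**Lemma 6.** For every unit $a$ and every polynomial $S$ of degree at most $D$,
$$\|S\|\le(2000n^2)^D\max_{x\in\mathcal X}|S(\langle a,x\rangle)|.$$

*Proof.* Call $j$ *heavy* if $|\langle a,v_j\rangle|\ge1/(2\sqrt{n'})$. This threshold exceeds $1/(3\sqrt n)$.

We count heavy indices by the uncertainty principle argument of Donoho and Stark [13]. Suppose the two bases contain $s_1$ and $s_2$ heavy vectors. In each basis, the squares of the heavy coefficients of $a$ sum to at least $3/4$. The Gram matrix of all heavy vectors, before projection, has norm at most $1+\sqrt{s_1s_2/n'}$. Hence $\sqrt{s_1s_2/n'}\ge1/2$, and there are at least $\sqrt n$ heavy indices.

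By Lemma 2 with $R=1$, it suffices to show that $D$ intervals of total length at most $p=1/(50n^2)$ cannot contain all the numbers $\langle a,x\rangle$, $x\in\mathcal X$. Suppose they do.

If $D>\sqrt n$, fix a heavy $j$. The $2D$ numbers $t_{jl}\langle a,v_j\rangle$ are at least $1/(6D\sqrt n)$ apart. The intervals contain at most $D+6D\sqrt n\,p<2D$ of them, a contradiction.

If $D\le\sqrt n$, there are more than $D^2$ pairs $(j,l)$ with $j$ heavy. Assign to each the ordered pair of intervals containing $u=\langle a,v_j\rangle$ and $tu$, where $t=t_{jl}$. Two different pairs receive the same assignment. For them $|u-u'|\le p$ and $|tu-t'u'|\le p$, so $|t-t'|\,|u|\le2p$. But the $t_{jl}$ are distinct and $q\le2\sqrt n$, so
$$|t-t'|\,|u|\ge\frac1{2n'q}\cdot\frac1{3\sqrt n}\ge\frac1{24n^2}>2p.$$
This is again a contradiction. ∎

### 5.2 The algorithm

In this section put
$$r=\frac{\sigma^2\rho}{6(2000n^2)^2},\qquad\theta=(r/\sigma)^D.$$
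Let $h$ be the largest number of the form $2^{-l}$ such that
$$\frac{12\sqrt n\,h}{\sigma^2\theta}\le c_\sigma\omega^2,$$
where $c_\sigma\le1$ is a small constant fixed in Step 4. Then $h\le\sigma^2\theta/8$ and $\log(1/h)=O_\sigma(L\log n)$. Assume $\varepsilon\le h^2$. Write $y(x)$ for the recorded answer at $x$.

**Step 1: detection.** Query $0$ and all points $rx$ with $x\in\mathcal X$. Suppose that $|y(rx)-y(0)|\le\theta$ for every $x\in\mathcal X$. Then (3) gives $|P(\langle a,x\rangle)|\le4\theta$ on $\mathcal X$. By Lemma 6,
$$(6/r)^k\|P\|\le4\bigl(6(2000n^2)^2r/\sigma^2\bigr)^k=4\rho^k.$$
By Lemma 1, the constant $(1-\rho^{2k+2})y(0)$ approximates $f$ with error at most $\rho^{k+1}+4\rho^k+\varepsilon\le6\rho^k\le\omega$. Output this constant and stop.

**Step 2: bisection.** Otherwise the answers at the ends of some segment $[0,rx]$ differ by more than $\theta$. Bisect this segment $\log_2(1/h)$ times. Each time, query the midpoint and keep the half with the larger absolute difference of recorded answers.

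The final segment has length at most $h$, and the true values at its ends differ by at least $\theta h-2h^2$. Let $x_*$ be one of its endpoints and put $\alpha=\varphi'(\langle a,x_*\rangle)$. The mean value theorem and the bound $|\varphi''|\le2/\sigma^2$ give
$$|\alpha|\ge\theta-2h-2h/\sigma^2\ge\theta/2.$$

**Step 3: direction.** As in [2, 3], estimate the gradient by finite differences:
$$g_i=\frac{y(x_*+he_i)-y(x_*)}h,\qquad1\le i\le n.$$
The query points lie in the ball, and $|g-\alpha a|\le3\sqrt n\,h/\sigma^2<|\alpha|$. Put $b=g/|g|$. For one of the two representations of $f$,
$$|b-a|\le2|g-\alpha a|/|\alpha|\le c_\sigma\omega^2.$$

**Step 4: profile.** Query $f(tb)$ at the $d+1$ Chebyshev nodes $t\in[-1,1]$, where $d=\lceil C_\sigma L\rceil$. Let $\tilde\varphi$ be the interpolating polynomial, and output $\tilde f=\tilde\varphi(\langle b,\cdot\rangle)$.

The answers differ from $\varphi(t)$ by at most $\varepsilon+|a-b|/\sigma\le2c_\sigma\omega^2/\sigma$. The ellipse with foci $\pm1$ and sum of semi-axes $1+\sigma$ lies in $\Omega$. By Bernstein's approximation theorem, $\varphi$ is therefore within $2\sigma^{-1}(1+\sigma)^{-d}$ of a polynomial of degree at most $d$. The Lebesgue constant of the nodes is $O(\log(d+2))$. Hence
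$$\|f-\tilde f\|_\infty\le C\sigma^{-1}\log(d+2)\bigl((1+\sigma)^{-d}+c_\sigma\omega^2\bigr).$$
This is at most $\omega$ if we first choose $C_\sigma$ large and then $c_\sigma$ small.

The four steps use $|\mathcal X|+n+O_\sigma(L\log n)$ queries, which is within the stated bound. Each step takes polynomially many arithmetic operations. ∎
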